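# A short elementary proof of the Luca–Ouaknine–Worrell theorems on large zeros of linear recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luca, Ouaknine and Worrell showed that a Cramér-type conjecture for "good" primes bounds the zeros of non-degenerate linear recurrences, and so makes the Skolem Problem decidable. They also showed unconditionally that "large" zeros have density zero. Both proofs use the Amoroso–Viada theorem, which rests on the Subspace Theorem. The second also uses Jia's theorem on primes in short intervals. We replace both inputs by one pigeonhole lemma, proved here in full. We also correct a constant in the conditional theorem.

## 1. Statements

### Definitions

We follow [LOW26]. An *LRS* is an integer sequence $u$ given by a recurrence
$$u_{t+k}=a_1u_{t+k-1}+\dots+a_ku_t,\qquad a_i\in\mathbb Z,\quad a_k\ne0 .$$
Its *height* is $H=\max\{k,|a_1|,\dots,|a_k|,|u_0|,\dots,|u_{k-1}|\}$. The Skolem Problem asks whether a given LRS has a *zero*, that is, an index $n$ with $u_n=0$.

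Let $\alpha_1,\dots,\alpha_s$ be the distinct characteristic roots, with multiplicities $\mu_i$, and let $K=\mathbb Q(\alpha_1,\dots,\alpha_s)$. Then
$$u_t=\sum_{i=1}^s Q_i(t)\alpha_i^t,\qquad Q_i\in K[x],\quad \deg Q_i<\mu_i .$$
More generally, consider a complex sequence $w_t=\sum_{i\in I}R_i(t)\gamma_i^t$ with distinct nonzero $\gamma_i$ and nonzero polynomials $R_i$. We call it an *exponential polynomial* of *order* $\sum_i(1+\deg R_i)$. It is *non-degenerate* if $I\ne\emptyset$ and no quotient $\gamma_i/\gamma_j$ with $i\neq j$ is a root of unity. This applies to $u$ after discarding the terms with $Q_i=0$.

Let $\Delta\neq0$ be the determinant of the $k\times k$ matrix $(t^j\alpha_i^t)$, with rows $0\le t<k$ and columns $(i,j)$, $0\le j<\mu_i$. By Cramer's rule, $P_i:=\Delta^2Q_i$ lies in $\mathcal O_K[x]$. For a permutation $\sigma$ of $\{1,\dots,s\}$, put
$$v_{m,\sigma}=\sum_{i=1}^sP_i(m)\,\alpha_{\sigma(i)}\,\alpha_i^m .$$

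For $c>0$, put
$$h_c(X)=\frac{\log\log X}{c\,\log\log\log X}.$$
This function is increasing for $X>\exp\exp e$. Let $p>\exp\exp e$ be prime, and let $X$ be the power of $2$ with $X/2<p<X$. Call $p$ *$c$-bad* if there are a non-degenerate LRS of height $H<h_c(X)$, a permutation $\sigma$ and an integer $0\le m\le X^{1/4}$ such that
$$v_{m,\sigma}\neq0\quad\text{and}\quad p\mid N_{K/\mathbb Q}(v_{m,\sigma}).$$
All other primes are *$c$-good*.

**Hypothesis G($c$).** The $c$-good primes $g_1<g_2<\cdots$ satisfy $g_{j+1}-g_j=O((\log g_j)^B)$ for some $B>0$.

Conjecture 4.2 of [LOW26] asserts that, for $c=10$, the limit superior of $(g_{j+1}-g_j)/(\log g_j)^2$ is a finite number greater than $1$. It therefore implies G(10).

### Results

**Theorem A.** *Let $0<c<c'$ and assume G($c$). There is a constant $C$ such that every zero $n$ of every non-degenerate LRS of height $H\ge C$ satisfies*
$$n<\exp\exp(c'H\log H).$$

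**Theorem B.** *Let $\mathcal L^*$ be the set of $n$ that are a zero of some non-degenerate LRS whose height $H$ satisfies $n\ge\exp\exp H$. Unconditionally,*
$$\#\bigl(\mathcal L^*\cap[1,X]\bigr)=O\bigl(X\exp(-(\log X)^{1/4})\bigr).$$

### Previous work and what is new

Results of both kinds are due to Luca, Ouaknine and Worrell, first with a sixfold exponential threshold [LOW25] and then with a double exponential one [LOW26]. I know of no other proofs.

Theorem A is [LOW26, Theorem 4.3], with the constant corrected as explained below. Theorem B strengthens [LOW26, Theorem 5.1]. That result concerns the set $\mathcal L$ defined by the threshold $\exp\exp(10H\log H)$, and gives the bound $O(X/(\log X)^B)$ for every $B$. We have $\mathcal L\subseteq\mathcal L^*$, since $10\log H\ge1$ for $H\ge2$ and a non-degenerate LRS of height $1$ has no zeros.

The main contribution is the proof, which is simpler in three ways.

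1. **No Amoroso–Viada theorem.** Both proofs in [LOW26] use the bound of [AV11] on the total number of zeros in terms of the order. We show that a weak density bound suffices, and prove it by linear algebra. We do not even use the Skolem–Mahler–Lech theorem.
2. **No primes in Theorem B.** The earlier proof combines [AV11], Jia's theorem [Jia96] and a count of bad primes. Ours is a union bound.
3. **No ramification theory.** We keep from [LOW26] the idea of writing $n=p+m$ and reducing modulo $p$, around which good primes are defined. Our version of this step holds for every prime, so it needs no discriminant estimate.

The density bound, Lemma 1, is a quantitative linear version of the shift-and-intersect argument of Bell, Ghioca and Tucker [BGT15]. See also Petsche [Pet15] for the qualitative statement. I claim no novelty for that mechanism.

### The constant in the conditional theorem

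As printed, [LOW26, Theorem 4.3] has $c=c'=10$. Its proof needs $H<h_{10}(Y)$ for a certain $Y\le n$, and obtains this from the equality
$$10\cdot\frac{\log\log Y}{10\log\log\log Y}\cdot\frac34\log\log\log Y=\frac32\log\log Y .$$
The left side is actually $\frac34\log\log Y$. The required inequality can indeed fail: for $n=\lceil\exp\exp(10H\log H)\rceil$ and large $H$,
$$h_{10}(n)=\frac{H\log H}{\log(10H\log H)}+o(1)<H .$$
So that argument requires one of the two constants to change. The displayed computation becomes correct for $(c,c')=(5,10)$ or $(10,20)$.

Theorem A contains both repairs, and shows that an arbitrarily small change suffices:

- $(c,c')=(10,10+\varepsilon)$ keeps the printed conjecture unchanged.
- $(c,c')=(10-\varepsilon,10)$ keeps the printed bound unchanged.

I do not prove the endpoint $c=c'=10$, and the argument of [LOW26] does not prove it either. Decidability under the printed conjecture is unaffected.

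## 2. The pigeonhole lemma

We use one textbook fact. If $\gamma_1,\dots,\gamma_r$ are distinct and nonzero, and polynomials $S_i$ satisfy $\sum_iS_i(t)\gamma_i^t=0$ for all integers $t\ge0$, then every $S_i$ is zero.

**Lemma 1.** *For every integer $M\ge1$, a non-degenerate exponential polynomial $w$ of order $k$ has at most $2kM^{1-2^{-k}}$ zeros in $[0,M)$.*

*Proof.* Write $w_t=\sum_iR_i(t)\gamma_i^t$. Let $W$ be the $k$-dimensional space of sequences $y_t=\sum_iS_i(t)\gamma_i^t$ with $\deg S_i\le\deg R_i$. It is closed under shifts. Moreover,

$$\text{no nonzero }y\in W\text{ vanishes on an infinite arithmetic progression.}\tag{1}$$

Indeed, for $h\geq1$ we have $y_{a+ht}=\sum_i\gamma_i^aS_i(a+ht)(\gamma_i^h)^t$, and the $\gamma_i^h$ are distinct by non-degeneracy.

For a finite nonempty set $A$ of nonnegative integers, put
$$V(A)=\{y\in W: y\text{ vanishes on }A\},$$
$$Z(A)=\{0\le m<M: w\text{ vanishes on }m+A\}.$$
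We prove by induction on $d$ that
$$\dim V(A)\le d\quad\Longrightarrow\quad \#Z(A)\le2dM^{1-2^{-d}} .$$
The lemma is the case $A=\{0\}$, $d=k$.

If $m\in Z(A)$, the shift $(w_{m+t})_{t\ge0}$ lies in $V(A)$, and it is nonzero by (1). So $Z(A)$ is empty when $V(A)=0$. This covers $d=0$.

Now suppose $V(A)\ne0$. For $h\ge1$ put $A_h=A\cup(A+h)$. Then $V(A_h)$ is a proper subspace of $V(A)$. Otherwise $V(A)$ would be closed under the shift by $h$, so its elements would vanish on $A,\ A+h,\ A+2h,\dots$, contradicting (1). Put $D=M^{2^{-d}}$. By induction,
$$\#Z(A_h)\le 2(d-1)M/D^2 .$$

Consider the gaps between consecutive elements of $Z(A)$. At most $M/D$ of them exceed $D$. A gap of length $h$ starts at an element of $Z(A_h)$. Hence
$$\#Z(A)\le1+\frac MD+\sum_{1\le h\le D}\#Z(A_h)\le1+(2d-1)\frac MD\le2d\,\frac MD.\qquad\blacksquare$$

Both theorems use the lemma in the following form.

**Corollary 2.** *Let $x$ exceed a suitable absolute constant, put $\ell=\log\log x$, and let $M\ge x^{1/5}$ be an integer. A family of at most $e^{\ell^2}$ non-degenerate exponential polynomials, each of order at most $\ell$, has in total at most $M\exp(-(\log x)^{1/4})$ zeros in $[0,M)$.*

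*Proof.* For $k\le\ell$ we have $2^{-k}\ge(\log x)^{-\log2}\ge(\log x)^{-0.7}$. Thus $M^{2^{-k}}\ge\exp(\frac15(\log x)^{0.3})$. By Lemma 1, the total is at most
$$2\ell\, e^{\ell^2}M\exp\bigl(-\tfrac15(\log x)^{0.3}\bigr),$$
which is at most $M\exp(-(\log x)^{1/4})$ for large $x$. ∎

## 3. Proof of Theorem A

**Lemma 3.** *If $p$ is prime, $m\ge0$ and $u_{p+m}=0$, then $p\mid N_{K/\mathbb Q}(v_{m,\sigma})$ for some permutation $\sigma$.*

*Proof.* Let $\mathfrak p$ be a maximal ideal of $\mathcal O_K$ containing $p$. The polynomial $\prod_i(x-\alpha_i)$ has integer coefficients, so the $p$-th power map of the field $\mathcal O_K/\mathfrak p$ fixes their residues. Therefore
$$\prod_i(x-\alpha_i^p)\equiv\prod_i(x-\alpha_i)\pmod{\mathfrak p}.$$
By unique factorisation of polynomials over a field, there is a permutation $\sigma$ with $\alpha_i^p\equiv\alpha_{\sigma(i)}$ for all $i$. Also $P_i(p+m)\equiv P_i(m)$. Hence
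$$v_{m,\sigma}\equiv\sum_iP_i(p+m)\alpha_i^{p+m}=\Delta^2u_{p+m}=0\pmod{\mathfrak p}.$$
So the norm of $v_{m,\sigma}$ lies in $\mathfrak p\cap\mathbb Z=p\mathbb Z$. ∎

*Proof of Theorem A.* Suppose that $u$ is non-degenerate of sufficiently large height $H$, and that $u_n=0$ with $n\ge\exp\exp(c'H\log H)$. Then $n$ is large and $H\le\ell:=\log\log n$. Put $M=\lceil n^{1/5}\rceil$.

Let $p=n-m$ be a $c$-good prime with $0\le m<M$, and let $X$ be the power of $2$ with $X/2<p<X$. Since $X>p>n/2$, we have $m\le X^{1/4}$ and
$$h_c(X)\ge h_c\bigl(\tfrac12\exp\exp(c'H\log H)\bigr)=\bigl(c'/c+o(1)\bigr)H>H .$$
By Lemma 3, $p$ divides the norm of some $v_{m,\sigma}$. Since $p$ is $c$-good, this forces $v_{m,\sigma}=0$.

Each of the $s!\le e^{\ell^2}$ sequences $(v_{t,\sigma})_{t\ge0}$ arises from $u$ by multiplying every $Q_i$ by the nonzero constant $\Delta^2\alpha_{\sigma(i)}$. So each is non-degenerate of order at most $\ell$. By Corollary 2 with $x=n$, the interval $(n-M,n]$ contains at most
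$$M\exp\bigl(-(\log n)^{1/4}\bigr)$$
$c$-good primes. By G($c$), it contains at least $\delta M/(\log n)^B$ of them, for a fixed $\delta>0$. These bounds contradict each other for large $n$. ∎

The only witness to badness used here is $u$ itself. The proof is therefore unchanged if, as in [LOW26], witnesses are required to have sufficiently large height.

## 4. Proof of Theorem B

Let $X$ be large and $\ell=\log\log X$. Every element of $\mathcal L^*\cap[1,X]$ is a zero of a non-degenerate LRS of height at most $\ell$. There are at most $\ell(2\ell+1)^{2\ell}\le e^{\ell^2}$ such sequences, each of order at most $\ell$. Apply Corollary 2 with $x=X$ and $M=\lfloor X\rfloor+1$. ∎

## 5. Complements

Both theorems are now proved. For completeness we recover the remaining statements of [LOW26].

**Decidability.** *If G($c$) holds for some $c>0$, and in particular if [LOW26, Conjecture 4.2] holds as printed, then the Skolem Problem is decidable.*

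Given $u$, let $T$ be the number of roots of unity in $K$. Each subsequence $(u_{Tt+r})_{t\ge0}$, $0\le r<T$, is a computable LRS that is zero or non-degenerate. Multiplying a non-degenerate one by $\lceil C\rceil$ preserves its zeros and makes its height at least $C$. Theorem A with $c'=c+1$ then leaves a finite search. ∎

**A Universal Skolem Set.** *The set $\mathcal S=\mathbb N\setminus\mathcal L$ is recursive and has density one, and one can decide whether a given LRS has a zero in $\mathcal S$.*

Testing $n\in\mathcal L$ involves finitely many LRS, and Theorem B gives the density. By definition, the zeros in $\mathcal S$ of a non-degenerate LRS lie below $\exp\exp(10H\log H)$. This is the argument of [LOW26, Corollary 5.2].

Degenerate inputs, which are not discussed there, can be handled as follows. Let $U$ be the group of roots of unity in $K$, and $T=\#U$. On each residue class modulo $T$, the sequence $u$ agrees with an exponential polynomial $y_n=\sum_{i\in I}R_i(n)\alpha_i^n$ over $K$ that is zero or non-degenerate. If it is zero, then $u$ has a zero in $\mathcal S$, because $\mathcal S$ has density one. Otherwise put
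$$z_n=N_{K/\mathbb Q}\Bigl(\prod_{\zeta\in U^I}\ \sum_{i\in I}\zeta_iR_i(n)\alpha_i^n\Bigr).$$
This is a finite product of non-degenerate exponential polynomials, one of which is $y$. So $z$ vanishes wherever $y$ does, and $z\ne0$ by Lemma 1.

The polynomial $\prod_\zeta\sum_i\zeta_ix_i$ is invariant under multiplying any $x_i$ by an element of $U$, so it is a polynomial in the $x_i^T$. Hence the roots of $z$ are $T$-th powers of nonzero elements of $\mathcal O_K$. If a quotient $(\gamma/\gamma')^T$ of two such roots is a root of unity, then $\gamma/\gamma'\in U$ and the quotient is $1$. As $z$ is rational-valued, some integer multiple of it is a computable non-degenerate LRS. Its height gives a bound for the zeros of $u$ in $\mathcal S$ in this residue class. ∎

**Almost all primes are good.** This fact motivates G($c$) but was not used in the proofs above. The argument of [LOW26, Proposition 3.2] works for every fixed $c>0$, as follows.

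Let $X$ be a large power of $2$ and $\ell=\log\log X$. There are $X^{o(1)}$ pairs $(u,\sigma)$ with $H\le\ell$. For each, $[K:\mathbb Q]\le\ell^\ell=X^{o(1)}$ and $|\alpha_i|\le1+\ell$. Each coefficient of $P_i$ is a product of two $k\times k$ determinants whose entries have all conjugates bounded by $(1+\ell)^{2\ell}$. Consequently
$$|N_{K/\mathbb Q}(v_{m,\sigma})|\le\exp\bigl(X^{1/4+o(1)}\bigr)\qquad(0\le m\le X^{1/4}).$$
Each nonzero norm thus has at most $X^{1/4+o(1)}$ prime factors. Summing over $u$, $\sigma$ and $m$ gives at most $X^{1/2+o(1)}$ $c$-bad primes in $(X/2,X)$. By Chebyshev's bound $\pi(X)\gg X/\log X$, the $c$-good primes have density one among the primes. ∎
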